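\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ms}{\mu_\star}
\newcommand{\ps}{\pi_\star}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Adaptive Biasing Potential methods with a vanishing bandwidth: convergence to the exact free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive Biasing Potential methods learn a free energy function along one trajectory of a diffusion, by smoothing a weighted occupation measure with a kernel. The available convergence theorems keep the kernel fixed, so that the bias converges to a blurred version of the free energy. We let the bandwidth decay like $t^{-\gamma}$, for the overdamped Langevin dynamics on a torus with an $m$-dimensional reaction coordinate, and we do not truncate the bias. For a suitable normalization of the weights, the biasing force converges almost surely and uniformly to the exact mean force if $\gamma<1/m$, and almost surely has no uniform limit if $\gamma\ge 1/m$. We also obtain almost sure rates, and a central limit theorem with the variance of the ideal method. The proofs rest on an entropy estimate for the sensitivity of a heat semi-group to its coefficients.
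\end{abstract}

\maketitle

\section{Introduction}

Averages with respect to a Gibbs distribution $\ms(dx)=e^{-V(x)}dx$ are commonly computed as time averages along the diffusion $dX_t=-\nabla V(X_t)dt+\sqrt2\,dW_t$. When $V$ has several wells, this process rarely moves from one well to another, and the computation is slow. A classical remedy is to select a low-dimensional reaction coordinate $\xi$ and to replace $V$ by $V-A_\star\circ\xi$, where $A_\star$ is the free energy associated with $\xi$. This makes the equilibrium distribution of $\xi$ uniform. Since $A_\star$ is unknown, and is often the quantity of interest, adaptive methods estimate it during the simulation; see~\cite{LRS}.

The Adaptive Biasing Potential (ABP) method of~\cite{DLLSF} estimates $e^{-A_\star}$ by smoothing a weighted occupation measure with a kernel $K$. Bena\"im and Br\'ehier~\cite{BB16,BB19} proved that, for a fixed positive kernel, this measure converges almost surely to $\ms$, and the bias converges to $-\log(K*e^{-A_\star})$. In general this limit is not $A_\star$. The related results we know of do not remove the regularization along the trajectory either. Self-healing umbrella sampling is analyzed in~\cite{FJLS} for a fixed finite partition. For single-trajectory Adaptive Biasing Force methods, the kernel is fixed in~\cite{BBM,ELM}, and in~\cite{BBM} the free energy is reached by letting first $t\to\infty$ and then the bandwidth go to $0$. The works~\cite{LLM} and~\cite{BR} concern deterministic models, respectively a mean-field limit and an adiabatic limit.

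In practice the bandwidth is often decreased during the run, as in the OPES method~\cite{IP}. Vanishing bandwidths are understood in adaptive importance sampling~\cite{DP}, where samples are drawn directly from the current estimate mixed with a safe density. In this article we prove convergence in this regime for the ABP diffusion, without any such safeguard, and we determine how fast the bandwidth may decay.

\subsection{The method with a vanishing bandwidth}

Let $\xi:\T^d\to\T^m$ be the projection on the first $m$ coordinates, and let $K_h$ be a kernel of width $h$ on $\T^m$, for instance a periodized Gaussian. Fix $\gamma>0$, $h_0\in(0,1]$ and $q\in[1,\infty]$, and set $h_s=h_0(1+s)^{-\gamma}$. We study the system
\begin{equation}\label{eq:ABP}
\begin{cases}
dX_t=-\nabla(V-A_t\circ\xi)(X_t)\,dt+\sqrt2\,dW_t,\qquad d\theta_t=F_t(\xi(X_t))\,dt,\quad\theta_0=0,\\[3pt]
\overline\mu_t=\dfrac{1}{1+\theta_t}\Bigl(\overline\mu_0+\displaystyle\int_0^t\delta_{X_r}\,d\theta_r\Bigr),\\[8pt]
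e^{-A_t(z)}=\dfrac{1}{1+\theta_t}\Bigl(e^{-A_0(z)}+\displaystyle\int_0^tK_{h_{\theta_r}}\bigl(z-\xi(X_r)\bigr)\,d\theta_r\Bigr),\\[8pt]
F_t=e^{-A_t}/\|e^{-A_t}\|_{L^q(\T^m)}.
\end{cases}
\end{equation}
The width of each deposited kernel is determined by the weight $\theta_r$ accumulated so far, which turns out to grow linearly in time. The choice $\gamma=0$ gives the method of~\cite{BB19}, and the $L^q$ normalizations, $q=\infty$ included, are among those proposed there. Our main result takes the following form when $q=\infty$.

\begin{theo}\label{th:simple}
Let $q=\infty$, and let the initial conditions be arbitrary.
\begin{itemize}
\item If $\gamma<1/m$, then almost surely $\overline\mu_t$ converges weakly to $\ms$, and $A_t$ converges to the exact free energy $A_\star$ in $\cC^1(\T^m)$.
\item If $\gamma\ge1/m$, then almost surely $A_t$ has no limit in $\cC^1(\T^m)$.
\end{itemize}
\end{theo}

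The $\cC^1$ topology is the natural one here, because the dynamics is driven by $\nabla A_t$. The same dichotomy holds for every $q\ge m/2$, hence for the usual normalization $q=1$ when $m\le2$.

\subsection{Strategy and scope}

We borrow two tools from~\cite{BB19}: a change of time variable, after which every frozen dynamics preserves $\ms$, and the use of Poisson equations. In that article, the constants are controlled through a lower bound on the kernel and upper bounds on its derivatives. These bounds degenerate as $h\to0$, and the main difficulty is to prove stability without them.

Our substitute is Lemma~\ref{lem:entropy}. It shows that a small relative change of a diffusion coefficient causes a small relative change of the semi-group, up to logarithms, however degenerate the coefficient may be. Its proof combines the Cauchy--Schwarz inequality with the classical entropy interpolation identity~\cite{BGL}. The estimate is akin to the localization of electrical flows on graphs~\cite{SRS}, for which, as we recall, Gurel-Gurevich, Nachmias and Sachdeva have given a heat kernel and entropy proof. Stability then follows from a dichotomy. On a short time interval, either the process mixes, and thus visits the regions of small weight, or the bias changes quickly, which means that it is already filling these regions.

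We treat the setting of~\cite[Theorem~1.1]{BB19}, which includes the extended dynamics of that paper on a torus. The kinetic, non-compact and infinite-dimensional models treated there for a fixed kernel are not covered. Two other questions remain open. When $q<m/2$, we only obtain part of the range $\gamma<1/m$. When $\gamma\ge1/m$, we do not decide whether convergence persists in topologies weaker than $\cC^1$.

\subsection{Organization of the paper}

Sections~\ref{sec:frame} and~\ref{sec:ABP} fix the notation and the assumptions, and Section~\ref{sec:results} contains the results. Stability is proved in Section~\ref{sec:stab}, the rates in Section~\ref{sec:rates}, and the limit theorems for averages in Section~\ref{sec:var}. The case $\gamma\ge1/m$ is treated in Section~\ref{sec:sharp}. Auxiliary estimates are collected in the Appendix.

\section{Framework}\label{sec:frame}

Let $1\le m<d$. Points of $\T^d=(\R/\mathbb Z)^d$ are written $x=(z,y)\in\T^m\times\T^{d-m}$, and $\xi(x)=z$. Functions on $\T^m$ are also viewed as functions on $\T^d$, and $|\cdot|$ is the distance to $0$ on a torus. The potential $V$ is of class $\cC^\infty$, with $\int e^{-V}dx=1$. The free energy and the ideally biased distribution are defined by
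\[
e^{-A_\star(z)}=\ps(z)=\int_{\T^{d-m}}e^{-V(z,y)}dy,\qquad \ms^{A_\star}=e^{A_\star}\ms.
\]
The latter is a probability distribution whose $z$-marginal is uniform.

Write $\dv_\star J=e^V\dv(e^{-V}J)$. For a smooth function $a>0$, the operator
\[
\cL^af=\dv_\star(a\nabla f)
\]
is symmetric for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\ms)$, with $\langle f,-\cL^af\rangle=\ms(a|\nabla f|^2)$. We denote by $\cG^af$ the solution $\Psi$ of the Poisson equation $-\cL^a\Psi=f-\ms(f)$ such that $\ms(\Psi)=0$.

We use the exponential inequality~\cite{RY}: if $N$ is a continuous local martingale starting from $0$, and $\epsilon,u>0$, then
\begin{equation}\label{eq:expmart}
\PP\bigl(\exists s:\ |N_s|\ge\epsilon\langle N\rangle_s/2+u/\epsilon\bigr)\le2e^{-u}.
\end{equation}

\section{ABP: construction and well-posedness}\label{sec:ABP}

\subsection{Kernel}

For $h\in(0,1]$, let $K_h(z)=h^{-m}\sum_{n\in\mathbb Z^m}k((z+n)/h)$.

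\begin{hyp}\label{ass:k}
The function $k:\R^m\to[0,\infty)$ is an even Schwartz function, with $\int k=1$ and $k(0)>0$. For every $\epsilon\in(0,1)$, there is $C_\epsilon$ such that $|\nabla k|\le C_\epsilon k^{1-\epsilon}$.
\end{hyp}

This holds for the Gaussian kernel, and for the compactly supported kernel proportional to $\exp(-1/(1-|z|^2))$ on the unit ball. It is in force throughout. It implies that $K_h(z)\ge ch^{-m}$ for $|z|\le ch$, and that for every derivative $\partial^j$ of order $j$ and every $p$,
\begin{equation}\label{eq:K}
|\partial^jK_h(z)|+h|\partial_h\partial^jK_h(z)|\le C_{j,p}\,h^{-m-j}(1+|z|/h)^{-p}.
\end{equation}

\subsection{Well-posedness}

The initial data are a point $X_0$, a probability distribution $\overline\mu_0$ on $\T^d$, and a smooth function $A_0$ with $\int e^{-A_0}=1$. They are deterministic and otherwise arbitrary.

The triple $(X_t,\theta_t,(1+\theta_t)e^{-A_t})$ solves an equation with locally Lipschitz coefficients in $\T^d\times\R_+\times\cC^2(\T^m)$. Its last component increases from $e^{-A_0}$, and its derivatives are bounded as long as $\theta_t$ is bounded. Hence~\eqref{eq:ABP} has a unique strong solution up to the explosion time $\zeta\le\infty$ of $\theta$. Since $F_t$ is bounded below while $\theta_t$ is bounded, $\theta_t\to\infty$ as $t\uparrow\zeta$. Moreover $F_t\le C(1+\theta_t)^{\gamma m}$, and $F_t\le1$ if $q=\infty$. Thus $\zeta=\infty$ when $\gamma\le1/m$ or $q=\infty$.

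\section{Convergence results}\label{sec:results}

Set $\kappa=(m/q-2)_+$ and $\nu_j=(m+2j-2)_+$. The positive results hold under the condition
\begin{equation}\label{eq:range}
0<\gamma<\frac{1}{m+\kappa}.
\end{equation}
This is the condition $\gamma<1/m$ whenever $q\ge m/2$. For $q=1$ and $m\ge3$, it reads $\gamma<1/(2m-2)$.

\subsection{Consistency and rates}

\begin{theo}\label{th:main}
Assume~\eqref{eq:range}. Almost surely, as $t\to\infty$, the following holds.
\begin{itemize}
\item[(i)] For every $j\ge0$ such that $\gamma\nu_j<1$, and in particular for $j=0$ and $j=1$,
\[
\|A_t-A_\star\|_{\cC^j}=O\bigl(t^{-2\gamma}+t^{-(1-\gamma\nu_j)/2}\log t\bigr).
\]
\item[(ii)] The measures $\overline\mu_t$ and $\frac1t\int_0^t\delta_{X_r}dr$ converge weakly to $\ms$ and $\ms^{A_\star}$ respectively, and $\theta_t/t\to1/\|\ps\|_q$.
\end{itemize}
\end{theo}

By (ii), the histogram of the reaction coordinate becomes exactly flat. For $m\le2$ and $1/4\le\gamma<1/m$, the uniform error in (i) is $O(t^{-1/2}\log t)$. For $m\ge3$, $q\ge m/2$ and $\gamma=1/(m+2)$, it is $O(t^{-2/(m+2)}\log t)$. Up to logarithms, these are the rates of second order kernel estimators for the invariant density of a non-adaptive $m$-dimensional diffusion~\cite{DR,St}.

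\subsection{Efficiency}

For $\ph\in\cC^\infty(\T^d)$, let
\[
\mathbf V_\star(\ph)=2\int\bigl|\nabla\cG^{1/\ps}\ph\bigr|^2d\ms^{A_\star}.
\]
The generator of the dynamics with the fixed bias $A_\star$ is $\ps\cL^{1/\ps}$. Hence $\mathbf V_\star(\ph)$ is the asymptotic variance of the reweighted average in the ideal method, where $A_\star$ is known in advance.

\begin{theo}\label{th:clt}
Assume~\eqref{eq:range} and $\gamma(m-2)<1/2$. The second condition follows from the first if $m\le4$ or $q=1$. For every $\ph\in\cC^\infty(\T^d)$, the variable $\sqrt t\,(\overline\mu_t(\ph)-\ms(\ph))$ converges in distribution to $\mathcal N(0,\mathbf V_\star(\ph))$, and almost surely
\[
\limsup_{t\to\infty}\sqrt{\frac{t}{2\log\log t}}\,\bigl(\overline\mu_t(\ph)-\ms(\ph)\bigr)=\sqrt{\mathbf V_\star(\ph)}.
\]
\end{theo}

\subsection{Optimality of the exponent}

\begin{theo}\label{th:sharp}
Let $\gamma\ge1/m$ and $q\in[1,\infty]$. Almost surely, $A_t$ has no limit in $\cC^1(\T^m)$ as $t\uparrow\zeta$.
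\end{theo}

Theorem~\ref{th:simple} is contained in Theorems~\ref{th:main} and~\ref{th:sharp}.

\section{Stability}\label{sec:stab}

\subsection{Change of time variable}

As in~\cite{BB19}, we take $s=\theta_t$ as the time variable, with filtration $(\cF_s)$. Define $Y_{\theta_t}=X_t$, $Z_s=\xi(Y_s)$ and $H_{\theta_t}=(1+\theta_t)e^{-A_t}$. Then
\[
H_s=H_0+\int_0^sK_{h_r}(\cdot-Z_r)\,dr,\qquad\int H_s=1+s.
\]
Set $n_s=\|H_s\|_q$ and $a_s=n_s/H_s$. There is a Brownian motion $B$ such that
\[
dY_s=(\nabla a_s-a_s\nabla V)(Y_s)\,ds+\sqrt{2a_s(Y_s)}\,dB_s,
\]
so the generator of $Y$ at time $s$ is $\cL_s=\cL^{a_s}$. We write $P^s_\tau=e^{\tau\cL_s}$ and $\cG_s=\cG^{a_s}$.

Dots denote derivatives with respect to the new time. Let $\beta_s=\|\dot H_s/H_s\|_\infty$. Both $\dot H_s/H_s$ and $\dot n_s/n_s$ take values in $[0,\beta_s]$, and $\int\dot H_s=1$. Therefore
\begin{equation}\label{eq:beta}
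|\dot a_s|\le\beta_sa_s,\qquad\beta_s\ge1/(1+s).
\end{equation}
For $q=\infty$, the function $n_s$ is only locally Lipschitz, and derivatives are understood almost everywhere. All the random fields to which we apply It\^o's formula are adapted, and locally Lipschitz in time with values in $\cC^3$.

The aim of this section is to prove the following result.

\begin{propo}\label{prop:stab}
Assume~\eqref{eq:range}. There is $\alpha\in(0,1)$ such that, almost surely, $H_s/(1+s)\to\ps$ in $\cC^\alpha(\T^m)$.
\end{propo}

\subsection{A priori estimates}

From now on, $S$ is a large power of $2$ and $h=h_S$. Constants $c,C>0$ are deterministic and do not depend on $S$. Define $\eta>0$ by $\gamma(m+\kappa)=1-4\eta$, and set
\[
\ell=S^{\gamma\kappa+\eta},\qquad\lambda=S^{1-\eta},\qquad\varrho=S^{-\gamma-\eta/(2m)}.
\]
These are a mixing time, a target lower bound for $H$, and a length scale. They satisfy
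\begin{equation}\label{eq:scales}
\ell h^{-m}\le CS^{1-3\eta}=C\lambda S^{-2\eta},\qquad\ell/\lambda=\varrho^mS^{-3\eta/2}.
\end{equation}
A family of functions is called \emph{tame} if, for every $j$, its $\cC^j$ norms are at most $S^{C_j}$ for some deterministic $C_j$. Since $H_r\ge\min H_0>0$, the functions $a_r$, $1/a_r$ and $\dot a_r$ are tame for $r\le3S$.

\begin{lemma}\label{lem:apriori}
The following holds for $r\le3S$.
\begin{itemize}
\item[(i)] $|\nabla\log(K_{h_r}+S^{-2})|\le C/\varrho$ and $|\nabla\log H_r|\le C/\varrho$.
\item[(ii)] If $f$ is tame, then $P^r_\tau f$ and $\partial_rP^r_\tau f$ are tame for $\tau\le S$, and $\|P^r_\tau f-\ms(f)\|_\infty\le1/S$ for $\ell\le\tau\le S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Distinguish the cases $k\ge S^{-p}$ and $k<S^{-p}$. Assumption~\ref{ass:k} gives $|\nabla k|\le C(S^{p\epsilon}k+S^{-p/4}k^{1/2})$, and $\sum_nk^{1/2}((z+n)/h_r)$ is bounded. Taking $p$ large and then $\epsilon$ small, we get $|\nabla K_{h_r}|\le C\varrho^{-1}(K_{h_r}+S^{-2})$. Integration in time gives the bound for $H_r$.

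(ii) Tameness follows from Lemma~\ref{lem:tame} and from Duhamel's formula
\[
\partial_rP^r_\tau f=\int_0^\tau P^r_{\tau-\sigma}\dv_\star(\dot a_r\nabla P^r_\sigma f)\,d\sigma.
\]
The function $F=1/a_r$ satisfies $\|F\|_q=1$, so $\|F\|_\infty\le C\varrho^{-m/q}$ by (i). By interpolation, $\|F\|_{\max(1,m/2)}\le C\varrho^{-\kappa}$. Lemma~\ref{lem:poincare} then shows that the spectral gap of $\cL_r$ is at least $c\varrho^\kappa\ge cS^{\eta/2}/\ell$. Thus, for $\tau\ge\ell$, the $L^2$ norm of $P^r_\tau f-\ms(f)$ is smaller than any negative power of $S$. Since this function is tame, so is its uniform norm.
\end{proof}

\subsection{Comparison with the frozen dynamics}

\begin{lemma}\label{lem:entropy}
Let $f$ and $\psi$ be smooth and positive. For all $\tau\ge0$,
\begin{equation}\label{eq:entropy}
|\langle\psi,\partial_rP^r_\tau f\rangle|\le\beta_r\sqrt{\osc(\log f)\osc(\log\psi)}\;\langle\psi,P^r_\tau f\rangle.
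\end{equation}
If $f$ is tame, $f\ge1/S$, $r\le3S$ and $\tau\le S$, then pointwise
\begin{equation}\label{eq:pointwise}
|\partial_rP^r_\tau f|\le L\beta_rP^r_\tau f,\qquad L=C\log S.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $r$, and set $u_\sigma=P_\sigma f$ and $v_\sigma=P_{\tau-\sigma}\psi$. Differentiating $\sigma\mapsto P_{\tau-\sigma}(u_\sigma\log u_\sigma)$ gives
\[
\int_0^\tau P_{\tau-\sigma}\Bigl(\frac{a|\nabla u_\sigma|^2}{u_\sigma}\Bigr)d\sigma=P_\tau(f\log f)-u_\tau\log u_\tau\le\osc(\log f)\,u_\tau.
\]
Integrate against $\psi\,d\ms$, and then exchange the roles of $f$ and $\psi$. With $I=\langle\psi,P_\tau f\rangle$, we obtain
\[
\int_0^\tau\ms\Bigl(a|\nabla u_\sigma|^2\frac{v_\sigma}{u_\sigma}\Bigr)d\sigma\le I\osc(\log f),\qquad
\int_0^\tau\ms\Bigl(a|\nabla v_\sigma|^2\frac{u_\sigma}{v_\sigma}\Bigr)d\sigma\le I\osc(\log\psi).
\]
By Duhamel's formula, $\langle\psi,\partial_rP_\tau f\rangle=-\int_0^\tau\ms(\dot a\,\nabla u_\sigma\cdot\nabla v_\sigma)\,d\sigma$. Now~\eqref{eq:entropy} follows from~\eqref{eq:beta} and the Cauchy--Schwarz inequality.

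To prove~\eqref{eq:pointwise} at a point $x$, take $\psi=\psi_0+S^{-p}$, where $\psi_0\le CS^{pd}$ is a smooth probability density with respect to $\ms$, supported within distance $S^{-p}$ of $x$. Both oscillations in~\eqref{eq:entropy} are $O(\log S)$, and $|\langle\psi,v\rangle-v(x)|\le CS^{-p}\|v\|_{\cC^1}$ for every $v$. Apply this to the tame functions $P_\tau f$ and $\partial_rP_\tau f$. Since $P_\tau f\ge1/S$ and $\beta_r\ge c/S$, the errors are absorbed when $p$ is large.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\sigma\in[S,2S]$ and $\tau\in[\sigma+\ell,\sigma+2\ell]$ be deterministic. Let $f\ge0$ be tame and $\cF_\sigma$-measurable, and set $b=L\int_\sigma^{\sigma+2\ell}\beta_r\,dr$. Then
\begin{equation}\label{eq:lower}
\ms(f)\le e\,\E\bigl[f(Y_\tau)+\|f\|_\infty\mathbf 1_{b>1}\,\big|\,\cF_\sigma\bigr]+C/S.
\end{equation}
Moreover, if $\epsilon\le1$ is a constant and $b\le\epsilon$ on an event of $\cF_\sigma$, then on this event
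\begin{equation}\label{eq:twosided}
\bigl|\E[f(Y_\tau)\,|\,\cF_\sigma]-\ms(f)\bigr|\le C\bigl(\epsilon\ms(f)+1/S\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $r\in[\sigma,\tau]$, let $U_r=P^r_{\tau-r}(f+1/S)(Y_r)$ and $b_r=L\int_\sigma^r\beta$. By It\^o's formula and~\eqref{eq:pointwise}, the drift of $U_r$ is at most $L\beta_rU_r$ in absolute value. Hence $e^{b_r}U_r$ is a bounded submartingale and $e^{-b_r}U_r$ is a bounded supermartingale. We have $U_\tau=f(Y_\tau)+1/S$, and $|U_\sigma-\ms(f)|\le2/S$ by Lemma~\ref{lem:apriori}. This gives~\eqref{eq:twosided}. For~\eqref{eq:lower}, stop the submartingale when $b_r$ exceeds $1$, and use $U_r\le\|f\|_\infty+1/S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}

\emph{Step 1: a lower bound.} We show that almost surely $\min H_{2S}\ge\lambda/4$ for all large $S$. Consider the nonincreasing process
\[
\Phi_r=\int_{\T^m}\log_+(\lambda/H_r)\,dz\le C\log S,\qquad-\dot\Phi_r=\int_{\{H_r<\lambda\}}\frac{\dot H_r}{H_r}\,dz.
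\]
We first claim that, for $r\in[S,3S]$,
\begin{equation}\label{eq:betaPhi}
\beta_r\le C\bigl(h^{-m}/\lambda+\varrho^{-m}|\dot\Phi_r|\bigr).
\end{equation}
Let $z$ be a maximum point of $\dot H_r/H_r$. If $H_r(z)\ge\lambda/2$ or $\dot H_r(z)\le4S^{-2}$, then $\beta_r\le Ch^{-m}/\lambda$. Otherwise, Lemma~\ref{lem:apriori}(i) shows that $H_r<\lambda$ and $\dot H_r/H_r\ge\beta_r/8$ on the ball of center $z$ and radius $c\varrho$. This proves the claim.

Fix $\sigma\in[S,2S]$ and set $\Delta=\Phi_\sigma-\Phi_{\sigma+2\ell}$. We bound $\Delta$ from below in two ways. First, \eqref{eq:scales} and~\eqref{eq:betaPhi} give $b\le CL(S^{-2\eta}+\varrho^{-m}\Delta)$. So $b>1$ implies $\Delta\ge c\varrho^m/L\ge\ell/\lambda$, that is,
\begin{equation}\label{eq:bad}
\ell\,\mathbf 1_{b>1}\le\lambda\Delta.
\end{equation}
Second, let $\phi=\log_+(\lambda/H_\sigma)$ and $\delta H=H_{\sigma+2\ell}-H_\sigma$. By~\eqref{eq:scales}, $\delta H\le\lambda$. On $\{\phi>0\}$ we thus have $\log(H_{\sigma+2\ell}/H_\sigma)\ge\delta H/(2\lambda)$. Since $\phi\le C\log S$,
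\begin{equation}\label{eq:good}
\Delta=\int\min\Bigl(\phi,\log\frac{H_{\sigma+2\ell}}{H_\sigma}\Bigr)dz\ge\frac{c}{\lambda\log S}\int\phi\,\delta H\,dz\ge\frac{c}{\lambda\log S}\int_{\sigma+\ell}^{\sigma+2\ell}f_\tau(Y_\tau)\,d\tau,
\end{equation}
where $f_\tau=K_{h_\tau}*\phi$. The functions $f_\tau$ are tame and $\cF_\sigma$-measurable, with $\|f_\tau\|_\infty\le C\log S$ and $\ms(f_\tau)\ge(\min\ps)\Phi_\sigma$. Integrating~\eqref{eq:lower} in $\tau$, and using~\eqref{eq:bad} and~\eqref{eq:good}, we find
\[
\ell\,\Phi_\sigma\le C\lambda\log S\;\E[\Delta\,|\,\cF_\sigma]+C\ell/S.
\]
Hence $\E\Phi_{\sigma+2\ell}\le(1-\epsilon_S)\E\Phi_\sigma+C\epsilon_S/S$, with $\epsilon_S=c\ell/(\lambda\log S)$. After $\lfloor S/(2\ell)\rfloor$ iterations,
\[
\E\Phi_{2S}\le Ce^{-cS^\eta/\log S}\log S+C/S\le C/S.
\]
If $\min H_{2S}<\lambda/4$, then $\Phi_{2S}\ge c\varrho^m\ge cS^{-1+\eta}$ by Lemma~\ref{lem:apriori}(i). This event thus has probability at most $CS^{-\eta}$, and the Borel--Cantelli lemma applies.

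\emph{Step 2: equidistribution.} By Step 1, the event $\Omega_S=\{\min H_S\ge\lambda/8\}\in\cF_S$ occurs for all large $S$. On this event $\beta_r\le Ch^{-m}/\lambda$ for $r\in[S,3S]$, so that~\eqref{eq:twosided} holds with $\epsilon=S^{-\eta}$. Fix $z\in\T^m$, and for $1\le i\le S/\ell$ set
\[
D_i=\int_{S+i\ell}^{S+(i+1)\ell}K_{h_\tau}(z-Z_\tau)\,d\tau\in[0,CS^{1-3\eta}].
\]
With $\eta'=\min(\eta,\gamma)$, we have on $\Omega_S$
\[
\E[D_i\,|\,\cF_{S+(i-1)\ell}]=\ell\bigl(\ps(z)+O(S^{-\eta'})\bigr).
\]
For even $i$, and separately for odd $i$, the variables $D_i-\E[D_i\,|\,\cF_{S+(i-1)\ell}]$ are martingale increments. They are bounded by $M=CS^{1-3\eta}$, and the sum of their conditional variances is at most $v=CS^{2-3\eta}$. By Freedman's inequality~\cite{Fr}, some partial sum exceeds $u$ in absolute value with probability at most $2\exp(-u^2/(2v+2Mu))$. For $u=S^{1-\eta}$, this is at most $2e^{-cS^\eta}$.

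Take a union bound over a grid of polynomially many points $z$, and use that $H_s$ is tame. The first and last blocks contribute $O(S^{1-3\eta})$. Thus almost surely, for all large $S$,
\[
\sup_{s\in[S,2S]}\|H_s-H_S-(s-S)\ps\|_\infty\le CS^{1-\eta'}.
\]
Summing over dyadic intervals gives $\|H_s/(1+s)-\ps\|_\infty=O(s^{-\eta'})$. By Lemma~\ref{lem:apriori}(i), the Lipschitz constant of $H_s/(1+s)$ grows at most polynomially. Interpolation gives convergence in $\cC^\alpha$ for small $\alpha$. \qed

\section{Analysis of the error. Proof of Theorem~\ref{th:main}(i)}\label{sec:rates}

By Proposition~\ref{prop:stab}, $a_s\to a_\star=\|\ps\|_q/\ps$ in $\cC^\alpha$. In particular, $\theta_t/t$ stays between two positive constants. The estimates below hold almost surely for all large $S$, uniformly in $r\in[S,2S]$. In this regime $cS\le H_r\le CS$, and Lemma~\ref{lem:green} applies to $a_r$ with deterministic constants. We denote by $g_r$ the kernel of $\cG_r$.

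\subsection{The error in terms of Poisson equations}

Let $\ph_r$ be a deterministic test function, smooth in $(r,x)$, and let $\Psi_r=\cG_r\ph_r$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\int_S^s\bigl(\ph_r(Y_r)-\ms(\ph_r)\bigr)dr=\Psi_S(Y_S)-\Psi_s(Y_s)+\int_S^s\dot\Psi_r(Y_r)\,dr+N_s,
\end{equation}
where $N$ is a martingale with $d\langle N\rangle_r=2a_r|\nabla\Psi_r|^2(Y_r)\,dr$. Differentiating the Poisson equation, and using $\dot a_r=a_r(\dot n_r/n_r-\dot H_r/H_r)$, gives
\begin{equation}\label{eq:dotPsi}
\begin{gathered}
\dot\Psi_r=\cG_r\dot\ph_r-\frac{\dot n_r}{n_r}\Psi_r+R_r,\\
R_r(x)=\int K_{h_r}(z'-Z_r)\Bigl(\frac{a_r}{H_r}\nabla\Psi_r\Bigr)(x')\cdot\nabla_{x'}g_r(x,x')\,\ms(dx').
\end{gathered}
\end{equation}

\subsection{Estimates on the solutions}

Define $w(z)=(h+|z|)^{1-m}$ if $m\ge2$, and $w(z)=\log(4/(h+|z|))$ if $m=1$. Then $\int w\le C$ and
\begin{equation}\label{eq:moderate}
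w(z')\le C(1+|z-z'|/h)^mw(z).
\end{equation}
For $p>2m$,
\begin{equation}\label{eq:conv}
\int_{\T^d}|x-x'|^{1-d}\,h^{-m}(1+|z'-z_0|/h)^{-p}\,dx'\le Cw(z-z_0).
\end{equation}
Indeed, the integral of $|x-x'|^{1-d}$ in $y'$ is bounded by $Cw(z-z')$, with $h$ replaced by $0$. One then treats the regions $|z-z'|\le h$ and $|z-z'|>h$ separately, using~\eqref{eq:moderate}.

Next, suppose that $v\ge0$ satisfies $v(z')\le Cv(z)$ whenever $|z-z'|\le h$. Then $v\le CK_{h_r}*v$, and so
\begin{equation}\label{eq:occ}
\int_S^{2S}v(Z_r)\,dr\le C\int vH_{2S}\,dz\le CS\int v\,dz.
\end{equation}

Fix $z_0\in\T^m$ and a derivative $\partial^j$ of order $j$. Write $\nu=\nu_j$, and take $\ph_r(x)=(\partial^jK_{h_r})(z_0-z)$. By~\eqref{eq:K}, \eqref{eq:conv} and Lemma~\ref{lem:green},
\begin{equation}\label{eq:grad}
|\nabla\Psi_r(x)|\le Ch^{-j}w(z-z_0).
\end{equation}
We also have
\begin{equation}\label{eq:sup}
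\|\Psi_r\|_\infty\le D:=Ch^{j-\nu}\log S.
\end{equation}
For $j=0$, this follows from $\ms(\Psi_r)=0$, by integrating~\eqref{eq:grad} along a ray from $x$ to the connected region $\{|z-z_0|\ge1/4\}$, where the gradient is bounded. For $j\ge1$, write $\ph_r=\partial_i\tilde\ph=\dv_\star(\tilde\ph e_i)+\tilde\ph\,\partial_iV$, where $\tilde\ph$ involves a derivative of order $j-1$ of the kernel. Integrate by parts in the first term, and bound the contribution of the second through its gradient. Lemma~\ref{lem:green} and~\eqref{eq:conv} give $\|\Psi_r\|_\infty\le Ch^{1-j}w(0)\le D$.

By~\eqref{eq:K}, the same argument gives $\|\cG_r\dot\ph_r\|_\infty\le CD/S$. Also, $n_r$ is increasing and $\int_S^{2S}\dot n_r/n_r\,dr\le C$. Finally, \eqref{eq:moderate}, \eqref{eq:conv} and~\eqref{eq:grad} give
\[
|R_r(Y_r)|\le CS^{-1}h^{-j}w(0)\,w(Z_r-z_0).
\]
Using~\eqref{eq:occ}, we conclude that
\begin{equation}\label{eq:drift}
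\int_S^{2S}|\dot\Psi_r(Y_r)|\,dr\le C\bigl(D+h^{-j}w(0)\bigr),\qquad\int_S^{2S}|\ph_r(Y_r)-\ms(\ph_r)|\,dr\le CSh^{-j}.
\end{equation}

\subsection{Proof of the rates}

Set $\Theta=\sqrt{Sh^{-\nu}}\log S$. Because $h^{-m}\le S^{1-\eta}$, we have
\[
D+h^{-j}w(0)\le C\min(\Theta,Sh^{-j}),\qquad D\log S\le CSh^{-j}.
\]
It remains to bound the martingale in~\eqref{eq:ito}. Let $N'_s=\int_S^s\Psi_r(Y_r)\,dN_r$. It\^o's formula for $\Psi_r^2(Y_r)$, together with~\eqref{eq:sup} and~\eqref{eq:drift}, gives
\[
\langle N\rangle_{2S}\le D^2+CDSh^{-j}+2|N'_{2S}|,\qquad\langle N'\rangle_{2S}\le D^2\langle N\rangle_{2S}.
\]
Apply~\eqref{eq:expmart} to $N'$ with $\epsilon=1/(2D^2)$, and to $N$ with $\epsilon=\log S/\Theta$, in both cases with $u=p\log S$. For $p$ large, the Borel--Cantelli lemma makes the resulting bounds valid for all large $S$ and all $z_0$ in a grid of any prescribed polynomial size. The first bound reads $|N'_{2S}|\le\langle N\rangle_{2S}/4+CD^2\log S$. It yields
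\[
\langle N\rangle_{2S}\le CDSh^{-j}\le C\Theta^2/\log S.
\]
The second bound then gives $\sup_{s\in[S,2S]}|N_s|\le C\Theta$.

Inserting these estimates in~\eqref{eq:ito}, and using tameness between the grid points, we obtain
\[
\sup_{s\in[S,2S]}\Bigl\|\partial^jH_s-\partial^jH_S-\int_S^sK_{h_r}*\partial^j\ps\,dr\Bigr\|_\infty\le C\Theta.
\]
Since $k$ is even, $\|K_{h_r}*\partial^j\ps-\partial^j\ps\|_\infty\le Ch_r^2$. Summing over dyadic intervals gives
\begin{equation}\label{eq:rateH}
\bigl\|H_s/(1+s)-\ps\bigr\|_{\cC^j}=O\bigl(s^{-2\gamma}+s^{-(1-\gamma\nu_j)/2}\log s\bigr).
\end{equation}
If $\gamma\ge1/2$, the average of $h_r^2$ is $O(s^{-1}\log s)$, which is absorbed in the second term. When $\gamma\nu_j<1$, the right-hand side of~\eqref{eq:rateH} tends to $0$. Composing with the logarithm proves Theorem~\ref{th:main}(i). \qed

\section{Weighted averages. Proofs of Theorems~\ref{th:main}(ii) and~\ref{th:clt}}\label{sec:var}

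Let $\ph\in\cC^\infty(\T^d)$ and $\Psi_r=\cG_r\ph$. By~\eqref{eq:rateH} with $j=1$, both $a_r$ and $H_r/r$ converge in $\cC^1$. By Lemma~\ref{lem:green}, $\Psi_r$ is bounded in $\cC^{1,\alpha}$ for every $\alpha<1$. By compactness, it converges in $\cC^1$ to $\Psi_\star=\cG^{a_\star}\ph$. The next estimate uses the symmetry of the kernel.

\begin{lemma}\label{lem:cancel}
Almost surely, for every $\epsilon>0$, $R_r(Y_r)=O(r^{-1+\gamma(m-2)_++\epsilon})$.
\end{lemma}

\begin{proof}
If $m=1$, \eqref{eq:conv} gives the bound $O(r^{-1}\log r)$. Let $m\ge2$, so that $d\ge3$. Write $x=Y_r$ and $\tilde a=e^{-V}a_r$. Let $g_0$ be the even solution of $-\Delta g_0=\delta_0-1$ on $\T^d$ with zero mean, and set
\[
g_1=g_r(x,\cdot)-g_0(\cdot-x)/\tilde a(x).
\]
The Dirac masses cancel in the equation for $g_1$:
\[
-\dv(\tilde a\nabla g_1)=-e^{-V}+\bigl(\tilde a+\nabla\tilde a\cdot\nabla g_0(\cdot-x)\bigr)/\tilde a(x).
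\]
The right-hand side is $O(|\cdot-x|^{1-d})$. Hence $|\nabla g_1(x')|\le C|x'-x|^{2-d}$ by Lemma~\ref{lem:green}. The field $J=\tilde a\nabla\Psi_r/H_r$ satisfies $\|J\|_{\cC^\alpha}\le C/r$. Therefore
\[
R_r(x)=\frac{J(x)}{\tilde a(x)}\cdot\int K_{h_r}(z'-z)\nabla g_0(x'-x)\,dx'+O\Bigl(\frac1r\int K_{h_r}(z'-z)|x'-x|^{1+\alpha-d}dx'\Bigr).
\]
The first integral vanishes by parity, and the second is $O(h_r^{1+\alpha-m})$. Take $\alpha$ close to $1$.
\end{proof}

Now use~\eqref{eq:ito} and~\eqref{eq:dotPsi} on the interval $[0,s]$. The term containing $\dot n_r/n_r$ contributes $O(\log s)$, so
\begin{equation}\label{eq:expansion}
\int_0^s\bigl(\ph(Y_r)-\ms(\ph)\bigr)dr=N_s+O\bigl(s^{\gamma(m-2)_++\epsilon}\bigr).
\end{equation}
Since $\langle N\rangle_s=O(s)$ and $\gamma(m-2)<1$, the right-hand side is $o(s)$. Applying this to a countable dense set of test functions shows that $\frac1s\int_0^s\delta_{Y_r}dr$, and hence $\overline\mu_t$, converges weakly to $\ms$. As $a_r\to a_\star$ uniformly,
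\[
\frac1{\theta_t}\int_0^t\ph(X_r)\,dr=\frac1{\theta_t}\int_0^{\theta_t}(a_r\ph)(Y_r)\,dr\longrightarrow\|\ps\|_q\,\ms^{A_\star}(\ph).
\]
Taking first $\ph=1$ and then general $\ph$ completes the proof of Theorem~\ref{th:main}(ii).

If $\gamma(m-2)<1/2$, the remainder in~\eqref{eq:expansion} is $o(\sqrt s)$. Almost surely, we then have
\[
\overline\mu_t(\ph)-\ms(\ph)=\frac{N_{\theta_t}}{1+\theta_t}+o(t^{-1/2}).
\]
The process $t\mapsto N_{\theta_t}$ is a continuous local martingale in the original time. Since $\Psi_\star=\cG^{1/\ps}\ph/\|\ps\|_q$, its bracket satisfies
\[
\frac{\langle N\rangle_{\theta_t}}{t}\longrightarrow\frac{2\ms(a_\star|\nabla\Psi_\star|^2)}{\|\ps\|_q}=\frac{\mathbf V_\star(\ph)}{\|\ps\|_q^2}\qquad\text{almost surely.}
\]
Represent this martingale as a time-changed Brownian motion~\cite{RY}. Brownian scaling and the law of the iterated logarithm, combined with $\theta_t/t\to1/\|\ps\|_q$, give Theorem~\ref{th:clt}. \qed

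\section{Fast decay of the bandwidth. Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

The idea is to follow the energy of $\nabla H$ at the scale $h$. Self-interaction makes it grow by at least $cSh^{-m}$ on $[S,2S]$, whereas convergence in $\cC^1$ would force it to be $o(S^2)$.

Let $\chi=h\,\partial_1K_h$. This function is odd, bounded in $L^1$, and concentrates at $0$ as $S\to\infty$. For $r\in[S,2S]$, define
\[
Q_r=\tfrac12\|\chi*\nabla H_r\|_2^2,\qquad f_r=-K_{h_r}*\chi*\chi*H_r,\qquad\tilde F_r=K_h*(1/a_r),\qquad u_r=\tilde F_rf_r.
\]
Integration by parts gives $\dot Q_r=-\Delta f_r(Z_r)$. It\^o's formula for $u_r(Y_r)$ reads
\begin{equation}\label{eq:itosharp}
u_{2S}(Y_{2S})-u_S(Y_S)=\int_S^{2S}(\cL_ru_r+\dot u_r)(Y_r)\,dr+N_{2S},
\end{equation}
where $N$ is a martingale with $d\langle N\rangle_r=2a_r|\nabla u_r|^2(Y_r)\,dr$. By~\eqref{eq:expmart} and the Borel--Cantelli lemma, almost surely, for all large $S$,
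\begin{equation}\label{eq:Nsharp}
|N_{2S}|\le S^{-3/2}\langle N\rangle_{2S}+S^{3/2}\log S.
\end{equation}

Consider an outcome for which~\eqref{eq:Nsharp} holds and $A_t$ converges in $\cC^1$. In the rest of the proof, constants may depend on this outcome. Then $H_r/(1+r)$ and $a_r$ converge in $\cC^1$ to positive functions. Since $\int\chi=0$, it follows that $\|\chi*\nabla H_r\|_\infty=o(S)$, and so $Q_r=o(S^2)$. Writing $f_r=-hK_{h_r}*K_h*(\chi*\partial_1H_r)$, we also get
\[
\|\nabla^if_r\|_\infty=o(Sh^{1-i}),\qquad i=0,1,2.
\]
Moreover $a_r\tilde F_r=1+O(h)$, $\nabla\tilde F_r=O(1)$ and $\Delta\tilde F_r=O(1/h)$. Consequently
\[
u_r=o(Sh),\qquad\nabla u_r=o(S),\qquad\cL_ru_r=\Delta f_r+o(S).
\]
It follows that $N_{2S}=o(S^2)$ by~\eqref{eq:Nsharp}, and that
\[
\int_S^{2S}\cL_ru_r(Y_r)\,dr=Q_S-Q_{2S}+o(S^2)=o(S^2).
\]

On the other hand, $\|\partial_rK_{h_r}\|_1\le C/S$, so that
\[
\dot f_r(Z_r)=\|K_{h_r}*\chi\|_2^2+o(h)\ge ch^{-m}.
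\]
The last inequality follows from Parseval's identity, because the Fourier transform of $k$ is close to $1$ near the origin. By~\eqref{eq:beta}, $|\partial_r\tilde F_r|\le C\beta_r\le Ch^{-m}/S$, whence $f_r\,\partial_r\tilde F_r=o(h^{1-m})$. Thus $\dot u_r(Y_r)\ge ch^{-m}$, and~\eqref{eq:itosharp} gives $S^{1+\gamma m}=o(S^2)$. This is impossible when $\gamma m\ge1$. \qed

\appendix
\section{Results concerning the frozen operators}

\begin{lemma}\label{lem:poincare}
Let $F>0$ be continuous on $\T^m$, and let $q_0=\max(1,m/2)$. For every smooth $u$ on $\T^d$,
\[
\operatorname{Var}_{\ms}(u)\le C\|F\|_{q_0}\,\ms(F^{-1}|\nabla u|^2).
\]
\end{lemma}

\begin{proof}
We may replace $\ms$ by the Lebesgue measure. The set $E=\{F\le2\|F\|_{q_0}\}\subset\T^m$ has measure at least $1/2$. Let $v(y)$ be the average of $u(\cdot,y)$ over $E$, and let $p=2q_0/(q_0+1)$. The Sobolev--Poincar\'e inequality on $\T^m$ and H\"older's inequality give
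\[
\|u(\cdot,y)-v(y)\|_2^2\le C\|\nabla_zu(\cdot,y)\|_p^2\le C\|F\|_{q_0}\int F^{-1}|\nabla_zu|^2dz.
\]
Moreover $|\nabla v(y)|^2\le2\int_E|\nabla_yu|^2dz\le4\|F\|_{q_0}\int F^{-1}|\nabla_yu|^2dz$. Integrate in $y$, and apply the Poincar\'e inequality on $\T^{d-m}$ to $v$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $a$, $1/a$ and $f$ are tame, then $e^{\tau\cL^a}f$ is tame, uniformly in $\tau\ge0$.
\end{lemma}

\begin{proof}
Write $\Delta u=a^{-1}\cL^au+(\nabla V-a^{-1}\nabla a)\cdot\nabla u$, and absorb the first order term by interpolation. This gives $\|u\|_{W^{j+2,2}}\le S^{C_j}(\|\cL^au\|_{W^{j,2}}+\|u\|_2)$. By induction,
\[
\|u\|_{W^{2j,2}}\le S^{C'_j}\sum_{i\le j}\|(\cL^a)^iu\|_2.
\]
The semi-group commutes with $\cL^a$ and contracts $L^2(\ms)$. Sobolev embeddings conclude the proof.
\end{proof}

The last lemma is classical; compare~\cite{GW} for bounded domains.

\begin{lemma}\label{lem:green}
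Let $\alpha\in(0,1)$, $a\ge1/M$ and $\|a\|_{\cC^\alpha}\le M$. Then $\cG^af(x)=\int g(x,x')f(x')\,\ms(dx')$, where $g$ is symmetric and $-\dv(e^{-V}a\nabla g(x,\cdot))=\delta_x-e^{-V}$. For a constant $C=C(M,\alpha,V,d)$,
\[
|\nabla_xg(x,x')|+|\nabla_{x'}g(x,x')|\le C|x-x'|^{1-d},\qquad\|\cG^af\|_{\cC^{1,\alpha}}\le C\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
The second bound is the Schauder estimate for operators in divergence form~\cite[Chapter~8]{GT}. For the first, write $g=\int_0^\infty(p_\tau-1)\,d\tau$, where $p_\tau$ is the heat kernel with respect to $\ms$. Aronson's Gaussian upper bound~\cite{Ar} and the interior gradient estimate for H\"older coefficients~\cite{Li} give
\[
|\nabla_xp_\tau(x,x')|\le C\tau^{-(d+1)/2}e^{-|x-x'|^2/(C\tau)},\qquad\tau\le1.
\]
For $\tau\ge1$, the spectral gap gives $|\nabla_xp_\tau|\le Ce^{-\tau/C}$. Integrate in $\tau$, using $d\ge2$.
\end{proof}

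\end{document}
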